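\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\subjclass[2020]{Primary 81Q05; Secondary 35P30}
\keywords{Hartree-Fock equations, Critical values, Thresholds, Negative ions}
\title[Hartree-Fock critical values]{Critical values of the Hartree-Fock energy functional at and above the first energy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
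We consider the Hartree-Fock functional of $N$ electrons and nuclei of total charge $Z$. Ashida showed that it has finitely many critical values below $J(N-1)-\epsilon$, where $J(K)$ is the ground state energy of $K$ electrons. We prove that at all energies the critical values can accumulate only at a compact set of thresholds. The thresholds are isolated below a level $\Sigma\geq J(N-2)-Z\sqrt{N/2}$, and $\Sigma>J(N-1)$ if $N\leq Z+1$. If $N>Z+1$, only finitely many critical values lie below some constant \emph{larger} than $J(N-1)$, which confirms an expectation of Lewin in this range. The proofs rest on virial estimates, a complex distortion of the nonlinear equation, and unique continuation at infinity.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}
Let $N\geq2$ electrons move in the potential $V(x):=-\sum_{j=1}^nZ_j|x-\bar x_j|^{-1}$ of nuclei with charges $Z_j>0$ at points $\bar x_j\in\R^3$. Put $Z:=\sum_jZ_j$ and $h:=-\Delta+V$. For a tuple $\Phi=(\varphi_1,\dots,\varphi_N)$ of functions in $H^1(\R^3)$ let
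\[
\rho(x):=\sum_i|\varphi_i(x)|^2,\qquad
\rho_2(x,y):=\sum_{i<j}|\varphi_i(x)\varphi_j(y)-\varphi_j(x)\varphi_i(y)|^2 .
\]
The Hartree-Fock functional is
\begin{equation}\label{energy}
\E(\Phi):=\sum_i\langle\varphi_i,h\varphi_i\rangle+\frac12\iint\frac{\rho_2(x,y)}{|x-y|}\,dxdy .
\end{equation}
We use this formula for tuples of any length, orthonormal or not. We write $J(K)$ for the infimum of $\E$ over orthonormal $K$-tuples, with $J(0):=0$. It is a standard fact that $J(K)$ is nonincreasing in $K$, and $J(1)<0$. With
\[
P(u,v)(x):=\int\frac{v^*(y)u(y)}{|x-y|}dy,\qquad Q_{ij}:=P(\varphi_i,\varphi_j),\qquad R^\Phi:=\sum_jQ_{jj},
\]
the Fock operator is $\F(\Phi)u:=hu+R^\Phi u-\sum_jP(u,\varphi_j)\varphi_j$. Up to a unitary change of the orbitals, the critical points of $\E$ among orthonormal $N$-tuples are the orthonormal $H^2$ solutions of the Hartree-Fock equation
\begin{equation}\label{HF}
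\F(\Phi)\varphi_i=h\varphi_i+\sum_j(Q_{jj}\varphi_i-Q_{ij}\varphi_j)=\epsilon_i\varphi_i,\qquad1\leq i\leq N
\end{equation}
(see \cite{LS,Li}). We call these simply \emph{solutions}, their energies \emph{critical values}, and the real numbers $\epsilon_i$ \emph{orbital energies}. The orbitals are complex valued. Our proofs apply equally to real orbitals, if all quantities are defined accordingly.

Ashida \cite{As1} proved that for every $\epsilon>0$ the solutions with $\epsilon_i<-\epsilon$ for all $i$ produce finitely many critical values. He deduced that only finitely many critical values lie below $J(N-1)-\epsilon$. Two difficulties arise at the first threshold $J(N-1)$. An orbital energy may be positive, and because of the exchange term the usual theorems excluding embedded eigenvalues do not apply. An orbital energy may also tend to zero, and then an electron, or a fraction of one, may escape. In both cases the linearized equation is not Fredholm from $H^2$ to $L^2$.

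Our main result locates the possible accumulation points of the critical values at all energies. It shows that there are finitely many of them below $\Sigma-\epsilon$, for a second level $\Sigma$. For highly charged ions the range below $\Sigma$ extends to the \emph{second} threshold $J(N-2)$, up to an error of lower order. For $N>Z+1$ we show that the $\epsilon$ in Ashida's theorem can be dropped, and even taken negative. For all $N$ and $Z$ it follows that $J(N-1)$ is the only possible accumulation point below some larger constant. We do not prove that the thresholds above $\Sigma$ are countable. For $N=Z+1$ we decide whether $J(N-1)$ is approached from below only under conditions on the neutral system.

As in \cite{As1}, finiteness comes from compactness and the Morse-Sard theorem for analytic functions \cite{SS}, applied in the manner of Fu\v cik-Ne\v cas-Sou\v cek-Sou\v cek \cite{FNSS}. For compactness we use virial identities with monotone vector fields. That the electron repulsion has a favorable sign in them, and that the weight $|x|^3$ gives a bound like that of Lieb \cite{Lb}, we take from Lenzmann-Lewin \cite{LL}. We obtain uniform exponential decay for orbital energies of either sign, a nonlinear counterpart of a theorem of Froese-Herbst \cite{FH}. We then continue the solutions analytically along the distortion of Hunziker \cite{Hu} (cf.\ \cite{AC}), which restores the Fredholm property. A single zero orbital energy is treated in weighted spaces. Finally, we show that at the energy $J(N-1)$ an orbital with zero orbital energy must vanish. It would solve an overdetermined system, which we exclude with Carleman estimates of the type used in \cite{Me,CS}.

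Concerning existence, Lieb-Simon \cite{LS} found a minimizer for $N<Z+1$, and Lions \cite{Li} found critical values tending to $0$ for $N\leq Z$. For $N<Z+1$ Lewin \cite{Le} constructed critical values tending to $J(N-1)$ from below. He expected that his min-max procedure yields only finitely many levels below $J(N-1)$ when $N\geq Z+1$. Jeon-Jin \cite{JJ} recently extended his existence theory to interactions of arbitrary sign. Ashida described the sets of solutions below $J(N-1)$ in \cite{As2} and studied self-consistent field sequences in \cite{As3}. We know of no earlier finiteness result that reaches $J(N-1)$. The linear models for our theorems are the discreteness of eigenvalues away from thresholds \cite{PSS} and the finiteness of the discrete spectrum of negative ions (see \cite{Si} and the references in \cite{Le}).

Section \ref{s2} contains the statements, Section \ref{s3} the lemmas, and Section \ref{s4} the proofs of the theorems.

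\section{Main results}\label{s2}
The first theorem removes the sign condition from \cite[Theorem 2.1]{As1}.

\begin{thm}\label{A}
The set of all critical values is bounded. For any $\epsilon>0$, the solutions with $|\epsilon_i|\geq\epsilon$ for all $i$ produce only finitely many critical values.
\end{thm}

To describe limits of solutions we relax the constraints as in \cite{LS}.

\begin{dfn}
A tuple $\Phi$ is \emph{admissible} if $\|\sum_ic_i\varphi_i\|^2\leq\sum_i|c_i|^2$ for all scalars $c_i$, where $\|\cdot\|$ is the $L^2$ norm. A \emph{generalized solution} is an admissible tuple of $H^2$ functions together with real numbers $\epsilon_i$ such that \eqref{HF} holds and $\|\varphi_i\|=1$ whenever $\epsilon_i\neq0$. Considering generalized solutions with $N$ components, we set
\begin{align*}
\T&:=\{\E(\Phi):\epsilon_i=0\text{ for some }i\},\\
\Sigma&:=\inf\{\E(\Phi):\epsilon_i\geq0\text{ for at least two indices }i\}.
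\end{align*}
The elements of $\T$ are called \emph{thresholds}.
\end{dfn}

Adding zero components shows that $\T$ contains the critical values for fewer than $N$ electrons. Any other threshold requires a nonzero orbital with orbital energy exactly zero. Our main theorem is the following.

\begin{thm}\label{B}
Let $\epsilon>0$.
\begin{itemize}
\item[(i)] $\T$ is a compact subset of $[J(N-1),\infty)$. Only finitely many critical values have distance at least $\epsilon$ from $\T$.
\item[(ii)] Only finitely many thresholds are less than $\Sigma-\epsilon$. Hence the critical values have only finitely many accumulation points less than $\Sigma-\epsilon$.
\item[(iii)] $\Sigma\geq J(N-2)-Z\sqrt{N/2}$. If $N<Z+2$, then $\Sigma>J(N-1)$.
\end{itemize}
\end{thm}

\begin{rem}
Part (i) contains the main theorem of \cite{As1}. For an atom with $N$ fixed, $J(N-2)-J(N-1)$ is of order $Z^2$ as $Z\to\infty$, while the error in (iii) is of order $Z$. For two-electron atoms, for instance, $J(1)=-Z^2/4$ and $\Sigma\geq-Z$.
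\end{rem}

\begin{thm}\label{C}
If $N>Z+1$, there is $\delta>0$ such that only finitely many critical values are less than $J(N-1)+\delta$.
\end{thm}

Theorems \ref{B} and \ref{C} immediately give a statement without any condition on the charges.

\begin{cor}
For all $N$ and $Z$ there is $\delta>0$ such that $J(N-1)$ is the only possible accumulation point of critical values in $(-\infty,J(N-1)+\delta)$.
\end{cor}

In the borderline case $N=Z+1$ the dipole moment matters. For a minimizer $\Theta$ with $N-1$ electrons and density $\rho_\Theta$ put
\[
d(\Theta):=\int x\rho_\Theta\,dx-\sum_jZ_j\bar x_j,\qquad \mu(d):=\inf\sigma(-\Delta_{S^2}+d\cdot\omega),
\]
where $\omega$ is the variable on $S^2$. Let $\dot H^1:=\{u\in L^6:\nabla u\in L^2\}$.

\begin{thm}\label{Dthm}
Let $N=Z+1$. Suppose that for every minimizer $\Theta$ with $N-1$ electrons, $\mu(d(\Theta))>-1/4$ and $\F(\Theta)u=0$ has no nonzero solution in $\dot H^1$. Then only finitely many critical values are less than $J(N-1)$.
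\end{thm}

For real orbitals, Lewin's level $c_k$ is the infimum, over odd continuous maps from $S^{k-1}$ to the normalized Slater determinants, of the maximal energy on the image. By \cite[Lemma 3 and Theorem 4]{Le}, $c_k\leq J(N-1)$, $c_k\to J(N-1)$, and every $c_k<J(N-1)$ is a critical value.

\begin{cor}\label{Lew}
Consider real orbitals. Under the hypotheses of Theorem \ref{C} or of Theorem \ref{Dthm}, $c_k=J(N-1)$ for all large $k$. If $N=Z+1$ and $\mu(d(\Theta))<-1/4$ for some minimizer $\Theta$ with $N-1$ electrons, then $c_k<J(N-1)$ for all $k$, and infinitely many critical values lie below $J(N-1)$.
\end{cor}

\begin{rem}
The first assertion is the expectation stated after Theorem 5 in \cite{Le}. The second is the classical binding by a dipole \cite{Lv}, and it does occur. Take $N=2$ and two nuclei with $Z_1>Z_2$, $Z_1+Z_2=1$ and $\bar x_1=0$. As $|\bar x_2|\to\infty$ the ground state of $h$ concentrates at the first nucleus, so $d=-Z_2\bar x_2+o(|\bar x_2|)$ and $\mu(d)\to-\infty$. Thus, for real charges, neither Theorem \ref{C} nor Lewin's expectation holds for all $N\geq Z+1$.
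\end{rem}

\section{Some preliminaries}\label{s3}
We write $r=|x|$ and $\jx=(1+r^2)^{1/2}$. The spaces $L^2_a$ and $H^2_a$ consist of the functions $u$ with $\jx^au\in L^2$ and $\jx^au\in H^2$, respectively, and $\|u\|_a:=\|\jx^au\|$. Constants may depend on the nuclei and on the number of orbitals, which in the lemmas need not be $N$. We pass to subsequences without changing notation. Hardy's inequality gives $|P(u,v)|\leq2\|u\|\|\nabla v\|$.

In an admissible tuple a normalized component is orthogonal to all the others. Moreover,
\begin{equation}\label{relax}
\E(\Phi)\geq J(K)\quad\text{for every admissible $K$-tuple }\Phi .
\end{equation}
Indeed, after a unitary change the $\varphi_i$ are orthogonal. Then $\E$ is affine in each $\|\varphi_i\|^2\in[0,1]$, so it is at least $\min_{k\leq K}J(k)$. We also use Koopmans' identity
\begin{equation}\label{Koop}
\E(\Phi,\psi)=\E(\Phi)+\langle\psi,\F(\Phi)\psi\rangle,\qquad\F(\Phi,\psi)\psi=\F(\Phi)\psi,
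\end{equation}
where $(\Phi,\psi)$ denotes $\Phi$ with the component $\psi$ appended.

\subsection{Virial identity and convergence of solutions}
For a real vector field $v$ put $\kappa_v(x,y):=(v(x)-v(y))\cdot(x-y)/|x-y|^3$ and
\[
D_v(\Phi):=4\sum_{i,k,l}\re\int\partial_kv_l\,\partial_k\varphi_i^*\,\partial_l\varphi_i+\iint\kappa_v\rho_2-\int(\Delta\dv v+2v\cdot\nabla V)\rho .
\]

\begin{lem}\label{vir}
If $\Phi$ is a generalized solution and $v$ is smooth with bounded derivatives of orders one to three, then $D_v(\Phi)=0$.
\end{lem}
\begin{proof}
Let $v$ have compact support. Pair \eqref{HF} with $2v\cdot\nabla\varphi_i+(\dv v)\varphi_i$, take twice the real part, and sum over $i$. The $\epsilon_i$ drop out. Integration by parts turns the terms with $h$ into the first and third terms of $D_v$. The interaction gives
\[
\iint|x-y|^{-1}\{\dv_x(v(x)\rho_2)+\dv_y(v(y)\rho_2)\}=\iint\kappa_v\rho_2 .
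\]
In general, replace $v$ by $\chi(x/L)v$ with a cutoff $\chi$ and use dominated convergence.
\end{proof}

Let $v=w(r)x$ with $w\geq0$ nondecreasing. Then
\begin{equation}\label{kernel}
\kappa_v=\frac{w(x)+w(y)}{2|x-y|}+\frac{(w(x)-w(y))(|x|^2-|y|^2)}{2|x-y|^3}\geq\frac{w(x)+w(y)}{2|x-y|}.
\end{equation}
With $T_w:=\int w|\nabla\Phi|^2$ and $I_w:=\iint w(x)|x-y|^{-1}\rho_2$, the identity $D_v=0$ therefore implies
\begin{equation}\label{radial}
4T_w+4\int rw'|\partial_r\Phi|^2+I_w\leq\int\{\Delta(3w+rw')+2w\,x\cdot\nabla V\}\rho .
\end{equation}
We shall use the bounded nondecreasing weights $w_{s,L}:=(\jx/\langle x/L\rangle)^s$ with $s\geq0$ and $L\geq1$. They satisfy $|\partial^\alpha w_{s,L}|\leq C_{s,\alpha}w_{s,L}\jx^{-|\alpha|}$ uniformly in $L$.

\begin{lem}\label{bound}
There is $C$ such that every generalized solution satisfies
\[
\|\Phi\|_{H^2}+\max_i|\epsilon_i|+\int\jx|\nabla\Phi|^2\leq C,\qquad D_{\jx x}(\Phi)\leq0 .
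\]
\end{lem}
\begin{proof}
Take $v=\nabla(\eta^2+|x-x_0|^2)^{1/2}$. Then $|v|\leq1$, the first two terms of $D_v$ are nonnegative, and $-\Delta\dv v\to8\pi\delta_{x_0}$ as $\eta\to0$. Since $\rho$ is bounded and continuous, for every $t>0$ we get
\[
4\pi\|\rho\|_\infty\leq\int|\nabla V|\rho\leq Z(4\pi t\|\rho\|_\infty+Nt^{-2}).
\]
Choosing $t$ small gives $\|\rho\|_\infty\leq C$. Now \eqref{radial} with $w=1$ bounds $\|\nabla\Phi\|$. This bounds $Q_{ij}$ and $\epsilon_i$, and then $\|\Delta\Phi\|$ by \eqref{HF}. For $w=w_{1,L}$ the factor in braces in \eqref{radial} is bounded away from the nuclei, uniformly in $L$. Letting $L\to\infty$ and using Fatou's lemma, we obtain the remaining two assertions.
\end{proof}

\begin{lem}\label{conv}
Every sequence $\Phi^m$ of generalized solutions has a subsequence such that $\epsilon_i^m\to\epsilon_i$ and $\Phi^m\rightharpoonup\Phi$ in $H^2$, where $\Phi$ is a generalized solution with orbital energies $\epsilon_i$. Moreover $\E(\Phi^m)\to\E(\Phi)$, and $\varphi_i^m\to\varphi_i$ in $L^2$ whenever $\epsilon_i\neq0$.
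\end{lem}
\begin{proof}
Lemma \ref{bound} gives a weak limit $\Phi$, which is admissible. The convergence is locally uniform and holds in $H^1_{\rm loc}$. The weighted bound then gives $\nabla\Phi^m\to\nabla\Phi$ in $L^2$, hence $\Phi^m\to\Phi$ in $L^{12/5}$ and $Q_{ij}^m\to Q_{ij}$ uniformly. Thus $\Phi$ satisfies \eqref{HF}. By the Hardy and Hardy-Littlewood-Sobolev inequalities, each term of \eqref{energy} and of $\langle\varphi_i^m,\F(\Phi^m)\varphi^m_i\rangle$ converges. If $\epsilon_i\neq0$, this yields $\epsilon_i=\epsilon_i\|\varphi_i\|^2$. So $\|\varphi_i\|=1$ and the convergence of $\varphi_i^m$ is strong.
\end{proof}

\subsection{Uniform decay of solutions}
\begin{lem}\label{exp}
For any $\epsilon>0$ there are $a_1,C>0$ such that $\|e^{a_1\jx}\Phi\|_{H^2}\leq C$ for every solution with $|\epsilon_i|\geq\epsilon$ for all $i$.
\end{lem}
\begin{proof}
The interaction term in \eqref{HF} equals
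\[
\sum_j\int|x-y|^{-1}\varphi_j^*(y)\{\varphi_i(x)\varphi_j(y)-\varphi_j(x)\varphi_i(y)\}dy .
\]
Its squared modulus is at most $R^\Phi(x)\int|x-y|^{-1}\rho_2(x,y)dy$. We pair \eqref{HF} with $w\varphi_i$ and use $|\epsilon_i|\geq\epsilon$, $R^\Phi\leq C$ and the Schwarz inequality. This gives
\begin{equation}\label{mass}
\int w\rho\leq C\Big(T_w+I_w+\int(|\Delta w|+w|V|)\rho\Big),
\end{equation}
with $C$ independent of the bounded weight $w$.

Put $M_s:=\int r^s\rho$. Apply \eqref{radial} and \eqref{mass} with $w=w_{s,L}$ and let $L\to\infty$. By induction on the integer $s$, the quantities $M_s$, $T_{r^s}$ and $I_{r^s}$ are finite. Hence both inequalities extend to $w=r^s$ for even $s\geq2$, by approximation with $(r/\langle x/L\rangle)^s$. For this weight $\Delta(3w+rw')=s(s+1)(s+3)r^{s-2}$, while the weighted Hardy inequality gives
\[
4s\int r^s|\partial_r\Phi|^2\geq s(s+1)^2M_{s-2}.
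\]
The terms of order $s^3$ cancel, and \eqref{radial} becomes
\[
4T_{r^s}+I_{r^s}\leq2s(s+1)M_{s-2}+CM_{s-1}+C^s .
\]
Here $C^s$ accounts for a ball containing the nuclei. Insert this in \eqref{mass} and use $M_{s-1}^2\leq M_sM_{s-2}$. We find $M_s\leq Cs^2M_{s-2}+C^s$, so $M_s+T_{r^s}\leq C^ss!$ for even $s\geq2$. Summing over $s$ bounds $e^{a_1\jx}\Phi$ in $H^1$ for small $a_1$. The $H^2$ bound follows from \eqref{HF}.
\end{proof}

\begin{lem}\label{pot}
Let $c\leq b+1$ and $M:=\|u\|_a(\|v\|_b+\|\nabla v\|_c)$. Then
\begin{align*}
|P(u,v)-\langle v,u\rangle\jx^{-1}|&\leq CM\jx^{-\min\{a+c,2\}}&&\text{if }a+b\geq0,\\
|P(u,v)|&\leq CM\jx^{-a-c}&&\text{if }-1\leq a+b\leq0.
\end{align*}
\end{lem}
\begin{proof}
On the ball $|x-y|<\jx/2$ the weights $\jy$ and $\jx$ are comparable. By Hardy's inequality with a cutoff, this ball contributes at most $CM\jx^{-a-c}$. Outside the ball, $|x-y|^{-1}\leq C\jx^{-1-t}\jy^t$ for $-1\leq t\leq0$, and $\big||x-y|^{-1}-\jx^{-1}\big|\leq C\jx^{-1-t}\jy^t$ for $0\leq t\leq1$. Take $t=\min\{a+b,1\}$.
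\end{proof}

The same splitting, with one more term of the Taylor expansion, shows that an orthonormal $K$-tuple $\Theta$ in $H^2_2$ satisfies
\begin{equation}\label{dipole}
V+R^\Theta=(K-Z)r^{-1}+d(\Theta)\cdot x\,r^{-3}+O(r^{-3})\qquad(r\to\infty).
\end{equation}

\begin{lem}\label{core}
For any $\epsilon>0$ there is $C$ such that every generalized solution with $\epsilon_i\leq-\epsilon$ for all $i<N$ satisfies $\|\varphi_i\|_{H^2_2}\leq C$ for all $i<N$.
\end{lem}
\begin{proof}
The matrix $(Q_{ij}(x))$ is nonnegative with trace $R^\Phi(x)$. Hence the matrix $(R^\Phi\delta_{ij}-Q_{ij})_{i,j<N}$ is nonnegative. Pairing \eqref{HF} with $w^2\varphi_i$, where $w=w_{s,L}$, we get
\[
\sum_{i<N}\int(\epsilon+V-w^{-2}|\nabla w|^2)|w\varphi_i|^2\leq\sum_{i<N}\|wQ_{iN}\varphi_N\|\|w\varphi_i\| .
\]
The bracket exceeds $\epsilon/2$ outside a ball independent of $L$. Letting $L\to\infty$ and using \eqref{HF} again,
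\[
\sum_{i<N}\|\varphi_i\|_{H^2_s}\leq C_s\Big(1+\sum_{i<N}\|Q_{iN}\varphi_N\|_s\Big).
\]
We have $\langle\varphi_N,\varphi_i\rangle=0$ and $\|\nabla\varphi_N\|_{1/2}\leq C$. So, by Lemma \ref{pot}, a bound on $\|\varphi_i\|_s$ with $0\leq s\leq3/2$ gives $|Q_{iN}|\leq C\jx^{-s-1/2}$. This yields a bound in $H^2_{s+1/2}$. Starting from $s=0$ we reach $H^2_2$ in four steps.
\end{proof}

\subsection{Unique continuation and solutions at the first threshold}
\begin{lem}\label{UC}
Let $u$ be bounded, locally $H^2$, and satisfy $|\Delta u|\leq Cr^{-1}|u|$ outside a ball. If $u=O(e^{-cr})$ in some open cone, with $c>0$, then $u=0$ outside a ball.
\end{lem}
\begin{proof}
Let $\alpha\neq0$ and $\tau\geq1$, and let $g\in H^2$ have compact support in $\{x\neq0:r^\alpha\geq1\}$. Then
\begin{equation}\label{Carl}
3\alpha^4\tau^3\int r^{3\alpha-2}e^{2\tau r^\alpha}|g|^2\leq\int r^2e^{2\tau r^\alpha}|\Delta g|^2 .
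\end{equation}
To see this, put $t=\log r$, $\phi=\tau e^{\alpha t}$ and $z=e^\phi r^{1/2}g$. We have $e^\phi r^{5/2}\Delta g=(S+A)z$, where $S=\partial_t^2+\phi'^2+\Delta_{S^2}-1/4$ is symmetric and $A=-2\phi'\partial_t-\phi''$ is antisymmetric in $L^2(dtd\omega)$. Hence
\[
\|(S+A)z\|^2\geq\langle z,[S,A]z\rangle=\int4\phi''|\partial_tz|^2+(4\phi'^2\phi''-\phi'''')|z|^2\geq3\alpha^4\int\phi^3|z|^2,
\]
which is \eqref{Carl}.

Fix a small $\eta\leq1/8$. Suppose that the $L^2$ norm of $u$ on the ball $B(\ell\omega,\eta\ell)$ is exponentially small as $\ell\to\infty$, for some $\omega\in S^2$. The function $u_\ell(y):=u(\ell\omega+4\eta\ell y)$ satisfies $|\Delta u_\ell|\leq C\ell|u_\ell|$ for $|y|<1$. Apply \eqref{Carl} with $\alpha=-1$ and $\tau=c'\ell$ to $\chi u_\ell$, where $\chi=1$ for $1/5\leq|y|\leq3/4$ and $\chi$ is supported in $1/8\leq|y|\leq7/8$. The term $\chi\Delta u_\ell$ is absorbed because $\tau^3\gg\ell^2$. With Caccioppoli's inequality we obtain
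\[
\|u_\ell\|^2_{L^2(1/4<|y|<1/2)}\leq C\ell\big(e^{12\tau}\|u_\ell\|^2_{L^2(|y|<1/4)}+e^{-4\tau/3}\big).
\]
For small $c'$ it follows that $u$ is exponentially small on $B(\ell\omega,2\eta\ell)$. This ball contains $B(\ell\omega',\eta\ell)$ whenever $|\omega'-\omega|\leq\eta$. Finitely many such steps cover $S^2$. Thus $u$, and hence $\nabla u$, decays exponentially in the $L^2$ sense.

Now apply \eqref{Carl} with $\alpha=2/3$ to $\chi u$, where $\chi=0$ for $r\leq r_0-1$, $\chi=1$ for $r\geq r_0$, and $r_0$ is large. The exponential decay removes the need for compact support. For large $\tau$ the term $\chi\Delta u$ is absorbed, and $\int_{r>r_0}e^{2\tau r^{2/3}}|u|^2\leq Ce^{2\tau r_0^{2/3}}$. Letting $\tau\to\infty$ gives $u=0$ for $r>r_0$.
\end{proof}

\begin{lem}\label{rigid}
Let $\Theta$ be a solution with at least one orbital and with negative orbital energies. Let $\psi\in H^2$ be orthogonal to $\Theta$ and satisfy $\F(\Theta)\psi=0$. If $\F(\Theta,\psi)$ leaves the span of $\Theta$ invariant, then $\psi=0$.
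\end{lem}
\begin{proof}
Suppose $\psi\neq0$ and put $U:=P(\psi,\psi)$. The operator $B:=\F(\Theta,\psi)-\F(\Theta)$ is given by $Bu=Uu-P(u,\psi)\psi$ and leaves the span of $\Theta$ invariant. For nonzero $u\perp\psi$,
\[
\langle u,Bu\rangle=\frac12\iint\frac{|u(x)\psi(y)-\psi(x)u(y)|^2}{|x-y|}>0 .
\]
So the span has an orthonormal basis $\eta_i$ with $B\eta_i=b_i\eta_i$ and $b_i>0$. With $P_i:=P(\eta_i,\psi)$ we have
\begin{equation}\label{over}
(U-b_i)\eta_i=P_i\psi,\qquad\Delta\psi=(V+R^\Theta)\psi-\sum_iP_i^*\eta_i .
\end{equation}
The $\eta_i$ decay exponentially by Lemma \ref{exp}, so $P_i$ and $R^\Theta$ are $O(r^{-1})$. Also $U\to0$ at infinity. Hence, outside a ball, $|\eta_i|\leq C|P_i\psi|$ and $|\Delta\psi|\leq Cr^{-1}|\psi|$. The elliptic estimate on balls $B(x,r^{1/2})$ gives $|\psi(x)|^2\leq Cr^{-3/2}\|\psi\|^2$. Therefore we also have
\[
|\Delta P_i|=4\pi|\psi\eta_i|\leq Cr^{-1}|P_i|
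\]
outside a ball.

Expand $|x-y|^{-1}$ in Legendre polynomials. The remainder after $L\geq1$ terms is at most $(|x-y|^{-1}+2Lr^{-1})(2|y|/r)^L$. As $\psi^*\eta_i$ decays exponentially, there are spherical harmonics $Y_l$ such that
\[
\Big|P_i(x)-\sum_{l<L}r^{-l-1}Y_l(x/r)\Big|\leq C^LL!\,r^{-L}\qquad(r\geq1,\ L\geq1).
\]
If all $Y_l$ vanish, the choice $L=\lfloor r/(eC)\rfloor$ shows that $P_i$ decays exponentially. Then $P_i=0$ near infinity by Lemma \ref{UC}. Otherwise, let $Y_l$ be the first nonzero one. Then $|P_i|\geq cr^{-l-1}$ far out in an open cone. By \eqref{over}, $\psi$ decays exponentially in this cone, and Lemma \ref{UC} gives $\psi=0$ near infinity.

In either case $\eta_i=0$ near infinity, by \eqref{over}. So $\Theta$ has compact support. But \eqref{HF} gives $|\Delta\Theta|\leq C|\Theta|$ locally on the connected set $\R^3\setminus\{\bar x_1,\dots,\bar x_n\}$. The classical unique continuation theorem yields $\Theta=0$, a contradiction.
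\end{proof}

\begin{lem}\label{mini}
Let $K\geq1$.
\begin{itemize}
\item[(a)] If an admissible $K$-tuple has energy $J(K)$, then after a unitary change its nonzero components form a solution with negative orbital energies.
\item[(b)] If a generalized solution with $K+1$ components has energy at most $J(K)$, then $\varphi_i=0$ whenever $\epsilon_i\geq0$.
\end{itemize}
\end{lem}
\begin{proof}
We use induction on $K$. By \eqref{relax}, the tuple $\Phi$ in (a) minimizes $\E$ among admissible $K$-tuples. Varying it by unitary operators on $L^2$ shows that $\F(\Phi)$ commutes with $\sum_i|\varphi_i\rangle\langle\varphi_i|$. So after a unitary change the $\varphi_i$ are orthogonal and satisfy \eqref{HF}, where we put $\epsilon_i=0$ if $\varphi_i=0$. The energy is affine in $\|\varphi_i\|^2$ with slope $\epsilon_i$. Hence $\epsilon_i\leq0$, with equality if $\|\varphi_i\|<1$. Thus $\Phi$ is a generalized solution. For $K=1$, (a) follows from $\epsilon_1\|\varphi_1\|^2=J(1)<0$. For $K\geq2$ it follows from (b) for $K-1$, because $J(K)\leq J(K-1)$.

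To deduce (b) from (a), write the generalized solution as $(\hat\Phi,\psi)$, where $\psi$ has orbital energy $\lambda\geq0$. By \eqref{Koop} and \eqref{relax},
\[
J(K)\geq\E(\hat\Phi)+\lambda\|\psi\|^2\geq J(K)+\lambda\|\psi\|^2 .
\]
Hence $\lambda=0$ and $\E(\hat\Phi)=J(K)<0$. By (a), $\hat\Phi$ is unitarily equivalent to $(\Theta,0,\dots,0)$, where $\Theta$ is a nonempty solution with negative orbital energies. Admissibility gives $\psi\perp\Theta$. The span of $\Theta$ is that of $\hat\Phi$, so it is invariant under $\F(\hat\Phi,\psi)=\F(\Theta,\psi)$. Lemma \ref{rigid} gives $\psi=0$.
\end{proof}

\begin{lem}\label{first}
Let $\Phi$ be a generalized solution with $N$ components, $\E(\Phi)\leq J(N-1)$, and some $\epsilon_i\geq0$. After reordering, $\Phi=(\Theta,0,\dots,0)$, where $\Theta$ is a solution with $K$ orbitals and negative orbital energies, and $\E(\Theta)=J(K)=J(N-1)$. Either $K=N-1$, or $Z\leq K\leq N-2$.
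\end{lem}
\begin{proof}
Lemma \ref{mini}(b) gives the form of $\Phi$ with $K\leq N-1$, and $J(N-1)\leq J(K)\leq\E(\Theta)\leq J(N-1)$. Suppose $K<Z$. By \eqref{dipole}, $-\Delta+V+R^\Theta$ is negative on the span of infinitely many disjointly supported dilates of a test function. So is the smaller operator $\F(\Theta)$. This span contains a normalized $\psi\perp\Theta$, and \eqref{Koop} gives $J(K+1)<J(K)$. This is impossible if $K\leq N-2$.
\end{proof}

\subsection{Analytic operators in Banach spaces}
The next lemma is a variant of \cite[Theorem 4.1]{FNSS} in which the cokernel may be infinite dimensional.

\begin{lem}\label{Sard}
Let $X,Y$ be real Hilbert spaces, and let $F:X\to Y$ and $f:X\to\R$ be real analytic, with $f'(u)=0$ whenever $F(u)=0$. Let $F(u_0)=0$. Assume that $\xi^m\rightharpoonup0$ and $F'(u_0)\xi^m\to0$ imply $\xi^m\to0$. Then $f$ is constant on the zeros of $F$ near $u_0$.
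\end{lem}
\begin{proof}
By assumption $F'(u_0)$ has finite dimensional kernel and closed range. Let $\Pi$ be the orthogonal projection onto the range. By the analytic implicit function theorem, $\{\Pi F=0\}$ is a finite dimensional analytic manifold near $u_0$. The zeros of $F$ lie on it and are critical points of the restriction of $f$. A real analytic function of finitely many variables takes finitely many values at its critical points in a compact set \cite{SS}. The claim follows by continuity.
\end{proof}

We also need the abstract Cauchy-Kowalewski theorem, in the following form.

\begin{lem}[\cite{Nr,Ns}]\label{CK}
Let $X_a$, $0\leq a\leq a_0$, be complex Banach spaces with $X_a\subset X_{a'}$ and $\|\cdot\|_{X_{a'}}\leq\|\cdot\|_{X_a}$ for $a'<a$. Suppose that, for all $a'<a$, the map $\mathcal G:\{|\theta|<\theta_1\}\times X_a\to X_{a'}$ is holomorphic, $\mathcal G(\theta,0)=0$, and
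\[
\|\mathcal G(\theta,u)-\mathcal G(\theta,u')\|_{X_{a'}}\leq\frac C{a-a'}\|u-u'\|_{X_a}\quad\text{if }\|u\|_{X_a},\|u'\|_{X_a}\leq M+1 .
\]
Then there is $\theta_0>0$, depending only on $a_0,\theta_1,C,M$, with the following property. If $\|u_0\|_{X_{a_0}}\leq M$, the problem $\partial_\theta u=\mathcal G(\theta,u)$, $u(0)=u_0$, has a holomorphic solution in $|\theta|<\theta_0$ with $\|u(\theta)\|_{X_{a_0/2}}\leq M+1$. For small real $\theta$ it agrees with any $C^1$ solution with values in $X_{a_0}$.
\end{lem}

\section{Proofs of Theorems}\label{s4}
\begin{proof}[Proof of Theorem \ref{A}]
Boundedness follows from Lemma \ref{bound}. For the finiteness we consider solutions with $|\epsilon_i|\geq\epsilon$ for all $i$.

\medskip
\noindent\textit{Step 1. The distorted equation.} Fix a smooth real vector field $b$ that vanishes near the nuclei and equals $x$ outside a ball. For small complex $\theta$ put $g_\theta(x):=x+\theta b(x)$, $j_\theta:=\det Dg_\theta$, $A_\theta:=(Dg_\theta)^{-1}\,{}^t(Dg_\theta)^{-1}$ and
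\[
\Delta_\theta:=j_\theta^{-1}\dv(j_\theta A_\theta\nabla),\qquad
G_\theta(x,y):=\Big(\sum_k(g_\theta(x)-g_\theta(y))_k^2\Big)^{-1/2}.
\]
Since $b$ is Lipschitz, $|x-y|G_\theta(x,y)$ is a holomorphic function of $\theta$ with values in $L^\infty(\R^6)$. For $u=(u_1,\dots,u_N,\tilde u_1,\dots,\tilde u_N)$ put
\[
V_\theta(x):=-\sum_jZ_jG_\theta(x,\bar x_j),\qquad Q^\theta_{ij}(x):=\int G_\theta(x,y)\,(u_i\tilde u_jj_\theta)(y)\,dy .
\]
The system
\begin{equation}\label{dist}
\begin{aligned}
(-\Delta_\theta+V_\theta-\epsilon_i)u_i+\textstyle\sum_j(Q^\theta_{jj}u_i-Q^\theta_{ij}u_j)&=0,\\
(-\Delta_\theta+V_\theta-\epsilon_i)\tilde u_i+\textstyle\sum_j(Q^\theta_{jj}\tilde u_i-Q^\theta_{ji}\tilde u_j)&=0,\\
\textstyle\int u_i\tilde u_ij_\theta-1&=0
\end{aligned}
\end{equation}
describes the critical points, in $u$ and $\mathbf e=(\epsilon_1,\dots,\epsilon_N)\in\mathbb C^N$, of the holomorphic functional
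\begin{align*}
f_\theta(u,\mathbf e):={}&\sum_i\epsilon_i+\sum_i\int\{A_\theta\nabla u_i\cdot\nabla\tilde u_i+(V_\theta-\epsilon_i)u_i\tilde u_i\}j_\theta\\
&+\frac12\sum_{i,j}\int(Q^\theta_{jj}u_i-Q^\theta_{ij}u_j)\tilde u_ij_\theta .
\end{align*}
If $\Phi$ is a solution and $\theta$ is real, a change of variables shows that $u(\theta):=(\Phi\circ g_\theta,\Phi^*\circ g_\theta)$ solves \eqref{dist} and that $f_\theta(u(\theta),\mathbf e)=\E(\Phi)$.

\medskip
\noindent\textit{Step 2. Continuation in $\theta$.} Let $X_a$ have the norm $(\int e^{2a\jx}(|u|^2+|\nabla u|^2))^{1/2}$ for $0\leq a\leq a_0$. Here $a_0<a_1/2$ is small and $a_1$ is given by Lemma \ref{exp}. Write the first two lines of \eqref{dist} as $(1-\Delta_\theta)u=\mathcal N_\theta(u)$. By Hardy's inequality, $\mathcal N_\theta$ is a polynomial map from $X_a$ to $e^{-a\jx}L^2$. It is holomorphic in $\theta$, with bounds uniform in $a$ and in bounded $\mathbf e$.

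As a map from $H^2$ to $L^2$, the operator $e^{a\jx}(1-\Delta_\theta)e^{-a\jx}$ differs from $1-\Delta$ by $O(a+|\theta|)$. Hence $(1-\Delta_\theta)^{-1}:e^{-a\jx}L^2\to e^{-a\jx}H^2$ is uniformly bounded and holomorphic for small $\theta$. For real $\theta$ the chain rule gives
\[
\partial_\theta u=\mathcal G(\theta,u):=\big((Dg_\theta)^{-1}b\big)\cdot\nabla(1-\Delta_\theta)^{-1}\mathcal N_\theta(u).
\]
The vector field here grows linearly, and $\jx e^{-(a-a')\jx}\leq(a-a')^{-1}$. So $\mathcal G$ satisfies the hypotheses of Lemma \ref{CK}.

By Lemmas \ref{bound} and \ref{exp}, all constants are independent of $\Phi$, and $u(\theta)$ is $C^1$ in $X_{a_0}$ for small real $\theta$. Therefore $u(\theta)$ extends holomorphically to a disc $|\theta|<\theta_0$ independent of $\Phi$, with a uniform bound in $X_{a_0/2}$. By the identity theorem, \eqref{dist} and $f_\theta(u(\theta),\mathbf e)=\E(\Phi)$ hold in this disc. By \eqref{dist}, $u(\theta)$ is uniformly bounded in $e^{-a_0\jx/2}H^2$.

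\medskip
\noindent\textit{Step 3. Conclusion.} Fix a non-real $\theta$ with $|\theta|=\theta_0/2$. Suppose that solutions $\Phi^m$ have pairwise distinct energies. By Step 2, a subsequence of the corresponding $u^m(\theta)$ converges in $H^1$, and $\mathbf e^m\to\mathbf e$ with $\epsilon_i\in\R\setminus\{0\}$. By \eqref{dist} the convergence holds in $H^2$. Call the limit $u$. Let
\[
F:(H^2)^{2N}\oplus\mathbb C^N\to(L^2)^{2N}\oplus\mathbb C^N
\]
be the left side of \eqref{dist}. We check the hypothesis of Lemma \ref{Sard} at $(u,\mathbf e)$, with $f=\re f_\theta$.

Let a sequence of variations tend weakly to $0$, and let their images under $F'$ tend to $0$. Multiplication by $V_\theta$ or $Q^\theta_{ij}$ is compact from $H^2$ to $L^2$. The variations of $Q^\theta_{ij}$ tend to $0$ pointwise and boundedly, so their products with the components of $u$ tend to $0$ in $L^2$. Thus each function component $\xi^m$ of the variation satisfies $(\Delta_\theta+\epsilon_i)\xi^m\to0$ in $L^2$, and $\xi^m\to0$ in $H^1_{\rm loc}$.

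Let $\chi\in C_0^\infty$ equal $1$ on a large ball. Then $(1-\Delta_\theta)\chi\xi^m\to0$, so $\chi\xi^m\to0$ in $H^2$. On the support of $1-\chi$ we have $\Delta_\theta=(1+\theta)^{-2}\Delta$. Since $(1+\theta)^{-2}$ is not real and $\epsilon_i\neq0$ is real,
\[
|(1+\theta)^{-2}|k|^2-\epsilon_i|\geq c(1+|k|^2),\qquad k\in\R^3 .
\]
Hence $(1-\chi)\xi^m\to0$ in $H^2$ as well. By Lemma \ref{Sard}, $\E(\Phi^m)=f(u^m(\theta),\mathbf e^m)$ is eventually constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
\textit{Step 1. Parts (i) and (iii).} The set $\T$ is compact by Lemma \ref{conv}, and it lies in $[J(N-1),\infty)$ by \eqref{Koop} and \eqref{relax}. Consider solutions with pairwise distinct energies and a limit as in Lemma \ref{conv}. By Theorem \ref{A}, some orbital energy of the limit is zero. So the limit of the energies belongs to $\T$. This proves (i).

The tuple $\Phi=0$ shows $\Sigma\leq0$. By Lemma \ref{conv}, $\Sigma=\E(\Phi)$ for some generalized solution with $\epsilon_{N-1},\epsilon_N\geq0$. If $\Sigma\leq J(N-1)$, Lemma \ref{first} gives $Z\leq K\leq N-2$. Hence $\Sigma>J(N-1)$ when $N<Z+2$.

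Let $I$ be the term of the interaction in \eqref{energy} that belongs to the pair $(N-1,N)$. Then
\[
\Sigma=\E(\varphi_1,\dots,\varphi_{N-2})+\epsilon_{N-1}\|\varphi_{N-1}\|^2+\epsilon_N\|\varphi_N\|^2-I\geq J(N-2)-I .
\]
Recall that $P(u,u)\leq\|u\|\|\nabla u\|$. With $T:=\|\nabla\Phi\|^2$ this gives $0\geq\Sigma\geq T-Z\sqrt{NT}$, so $T\leq Z^2N$. Dropping the exchange part of $I$, we also get
\[
I\leq\min\{\|\nabla\varphi_{N-1}\|,\|\nabla\varphi_N\|\}\leq\sqrt{T/2}\leq Z\sqrt{N/2}.
\]
This proves (iii).

\medskip
\noindent\textit{Step 2. Function spaces for part (ii).} Suppose that generalized solutions $\Phi^m$ with $\epsilon_N^m=0$ have pairwise distinct energies less than $\Sigma-\epsilon$. Let $\Phi^\infty=(\Theta,\psi)$ be a limit as in Lemma \ref{conv}. Since $\E(\Phi^\infty)<\Sigma$, we have $\epsilon_i^\infty<0$ for $i<N$. By Lemma \ref{core}, the $\varphi_i^m$ with $i<N$ are bounded in $H^2_2$. They converge in $L^2$, hence in $L^2_{3/2}$ together with their gradients. They converge in $H^2_{3/2}$ as well: in \eqref{HF} the potentials $Q_{ij}^m$ converge uniformly, and $Q^m_{iN}\varphi_N^m$ is bounded in $L^2_2$ and converges locally.

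Put $q:=Z-N+1$ and $d:=d(\Theta)$, and define
\[
(\nu,L):=\begin{cases}(3/2,\ -\Delta-q/r)&\text{if }q\neq0,\\(2,\ -\Delta+d\cdot x/r^3)&\text{if }q=0.\end{cases}
\]
Choose $\beta\in(0,1/4)$ such that $(1-\beta)^2$ is not an eigenvalue of $\Lambda:=-\Delta_{S^2}+d\cdot\omega+1/4$. We claim that for large $r_0$
\begin{equation}\label{ext}
\|u\|_{-\beta}\leq C\|Lu\|_{\nu-\beta},\qquad u\in C_0^\infty(\{r>r_0\}).
\end{equation}

For $q=0$ we use the standard reduction to a cylinder (cf.\ \cite{LM}). With $t=\log r$, $\gamma=1-\beta$ and $z=r^{3/2-\beta}u$, we have $r^{7/2-\beta}Lu=(\Lambda-(\partial_t-\gamma)^2)z$. The symbol $\lambda+k^2-\gamma^2+2i\gamma k$ is bounded away from zero for $\lambda\in\sigma(\Lambda)$ and $k\in\R$. Plancherel's theorem gives \eqref{ext}.

For $q\neq0$ put $a=1-2\beta>0$ and $v=r^ax$. Integration by parts gives
\begin{align*}
\re\langle Lu,r^au\rangle&=\int r^a|\nabla u|^2-q\int r^{a-1}|u|^2+O\Big(\int r^{a-2}|u|^2\Big),\\
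\re\langle Lu,2v\cdot\nabla u+(\dv v)u\rangle&\geq2\int r^a|\nabla u|^2-q\int r^{a-1}|u|^2-C\int r^{a-2}|u|^2 .
\end{align*}
If $q<0$ we use the first relation. If $q>0$ we subtract $3/2$ times the first from the second. In both cases, for large $r_0$,
\[
\|\nabla u\|_{1/2-\beta}^2+\|u\|_{-\beta}^2\leq C\|Lu\|_{3/2-\beta}(\|\nabla u\|_{1/2-\beta}+\|u\|_{-\beta}),
\]
and \eqref{ext} follows.

Let $L_0:=-\Delta-q\jx^{-1}$, and give
\[
\D:=\{u\in L^2_{-\beta}:L_0u\in L^2_{\nu-\beta}\}
\]
the graph norm. It is a Hilbert space embedded in $H^2_{\rm loc}$. For $u\in\D$ we have $\Delta u\in L^2_{1-\beta}$, and $\Delta u\in L^2_{2-\beta}$ if $q=0$. By interpolation, $\nabla u\in L^2_{\nu-1-\beta}\subset L^2_{1/2-\beta}$. It follows that $\chi(x/\ell)u\to u$ in $\D$ as $\ell\to\infty$, for a cutoff $\chi$ equal to $1$ near the origin.

\medskip
\noindent\textit{Step 3. The analytic map.} Let $X:=(H^2_{3/2})^{N-1}\oplus\D\oplus\R^{N-1}$, with elements $(\Phi,\epsilon_1,\dots,\epsilon_{N-1})$. For $(i,j)\neq(N,N)$ put
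\[
C_{ij}:=\langle\varphi_j,\varphi_i\rangle-\delta_{ij},\qquad\tilde Q_{ij}:=Q_{ij}-C_{ij}\jx^{-1},
\]
and let $\tilde Q_{NN}:=Q_{NN}$. By Lemma \ref{pot}, for $i,j<N$,
\begin{equation}\label{Qb}
\begin{gathered}
\tilde Q_{ij}-\delta_{ij}\jx^{-1}=O(\jx^{-2}),\qquad\tilde Q_{iN}=\tilde Q_{Ni}^*=O(\jx^{-2+\beta}),\\
\tilde Q_{NN}=O(\jx^{-1/2+2\beta}).
\end{gathered}
\end{equation}
The left sides are bounded sesquilinear maps into these weighted $L^\infty$ spaces. Of $\varphi_N$, only the norms $\|\varphi_N\|_{-\beta}$ and $\|\nabla\varphi_N\|_{1/2-\beta}$ enter the bounds.

By the definition of $q$, the potential $W^\Phi:=V+q\jx^{-1}+\sum_{j<N}\tilde Q_{jj}$ is $O(r^{-2})$ at infinity. Define $F$ to have the components
\begin{align*}
F_i&:=(h-\epsilon_i)\varphi_i+\sum_{j\neq i}(\tilde Q_{jj}\varphi_i-\tilde Q_{ij}\varphi_j)\in L^2_{3/2}\qquad(i<N),\\
F_N&:=(L_0+W^\Phi)\varphi_N-\sum_{j<N}\tilde Q_{Nj}\varphi_j\in L^2_{\nu-\beta},
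\end{align*}
together with all the numbers $C_{ij}$. By \eqref{Qb} and $2-2\beta>3/2$, $F$ is a continuous polynomial map on $X$. So is
\[
f:=\E(\Phi)-\sum_{i<N}\epsilon_i(\|\varphi_i\|^2-1),
\]
where $\langle\varphi_N,h\varphi_N\rangle$ is read as a quadratic form. Note that $\E$ contains no interaction of $\varphi_N$ with itself. At a zero of $F$ we have $\tilde Q_{ij}=Q_{ij}$, and \eqref{HF} holds with $\epsilon_N=0$. Therefore $f'=0$ and $f=\E(\Phi)$ there.

By Lemmas \ref{bound} and \ref{conv}, $\varphi_N^m\to\psi$ in $L^2_{-\beta}$ and $\nabla\varphi_N^m\to\nabla\psi$ in $L^2_{1/2-\beta}$. Equation \eqref{HF} and the bounds \eqref{Qb} then show that $L_0\varphi_N^m\to L_0\psi$ in $L^2_{2-\beta}$. Thus the $\Phi^m$, with their orbital energies, are zeros of $F$ that converge in $X$.

\medskip
\noindent\textit{Step 4. The derivative at the limit.} Let variations with function components $\xi_1^m,\dots,\xi_N^m$ tend weakly to $0$ in $X$, and let their images under $F'$ tend to $0$. The variations of the $\tilde Q_{ij}$ tend to $0$ pointwise and obey the bounds \eqref{Qb} uniformly. By dominated convergence, the terms in which they multiply a component of $\Phi^\infty$ tend to $0$.

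The terms $V\xi_i^m$, $\tilde Q_{jj}\xi_i^m$ and $\tilde Q_{ij}\xi^m_j$ with $i<N$ tend to $0$ in $L^2_{3/2}$, by Rellich's theorem and \eqref{Qb}. Hence $(-\Delta-\epsilon_i^\infty)\xi_i^m\to0$ in $L^2_{3/2}$. Since $\epsilon_i^\infty<0$, we get $\xi_i^m\to0$ in $H^2_{3/2}$ for $i<N$.

The last equation now gives $(L_0+W)\xi_N^m\to0$ in $L^2_{\nu-\beta}$, where $W:=W^{\Phi^\infty}$. By \eqref{dipole}, $L_0+W-L$ is a potential of size $O(r^{-\nu-1/2})$. So for large $r_0$ the estimate \eqref{ext} holds with $L_0+W$ in place of $L$. By approximation it holds for all $u\in\D$ supported in $\{r\geq2r_0\}$. Apply it to $(1-\chi)\xi_N^m$, with a cutoff $\chi$ equal to $1$ on $\{r\leq2r_0\}$. As $\xi_N^m\to0$ in $H^1_{\rm loc}$, we obtain $\xi_N^m\to0$ in $L^2_{-\beta}$. Then $W\xi_N^m\to0$ in $L^2_{\nu-\beta}$, and so $\xi_N^m\to0$ in $\D$.

By Lemma \ref{Sard}, $\E(\Phi^m)$ is eventually constant. This contradiction proves (ii).
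\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If the assertion fails, there are solutions $\Phi^m$ with pairwise distinct energies and $\limsup\E(\Phi^m)\leq J(N-1)$. By Theorem \ref{A}, a limit as in Lemma \ref{conv} has a zero orbital energy. It therefore has the form $(\Theta,0,\dots,0)$ of Lemma \ref{first}. The first $K$ orbitals converge in $L^2$, and the other $p:=N-K\geq1$ orbitals tend to $0$ locally uniformly.

Let $v:=\jx x$. We have $D_v(\Phi^m)\leq0$ by Lemma \ref{bound}. Since $\Theta$ decays exponentially, Lemma \ref{vir} and truncation give $D_v(\Theta)=0$. We compare these quantities term by term.

At infinity $\Delta\dv v\to0$ and $v\cdot\nabla V\to Z$. So the last term of $D_v(\Phi^m)$ tends to that of $D_v(\Theta)$ minus $2Zp$. The kinetic term is lower semicontinuous. In the term with $\kappa_v$, each pair of orbitals contributes a part of $\rho_2$ with integral $2$. There are three kinds of pairs.
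\begin{itemize}
\item For pairs among the first $K$ orbitals we use Fatou's lemma.
\item By \eqref{kernel}, $\kappa_v\geq1/2$. So each of the $p(p-1)/2$ pairs of escaping orbitals contributes at least $1$.
\item For each of the $Kp$ mixed pairs, the mass concentrates where one variable is bounded and the other tends to infinity. There $\kappa_v\to1$, so the pair contributes at least $2-o(1)$.
\end{itemize}
Altogether,
\[
0\geq\liminf_mD_v(\Phi^m)\geq2(K-Z)p+\frac{p(p-1)}2 .
\]
By Lemma \ref{first}, either $K=N-1>Z$, or $K\geq Z$ and $p\geq2$. In both cases the right side is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dthm}]
Suppose that solutions $\Phi^m$ have pairwise distinct energies less than $J(N-1)$. By \eqref{Koop} their orbital energies are negative. As in the preceding proof, a subsequence has a limit $(\Theta,0)$, where $\Theta$ is a minimizer with $N-1=Z$ electrons, and $\epsilon_N^m\to0$. As in Step 2 of the proof of Theorem \ref{B}, $\hat\Phi^m:=(\varphi_1^m,\dots,\varphi^m_{N-1})$ converges to $\Theta$ in $H^2_{3/2}$. By Lemma \ref{pot}, $\jx^2(R^{\hat\Phi^m}-R^\Theta)\to0$ uniformly.

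Put $u^m:=\varphi_N^m/\|\nabla\varphi_N^m\|$. We may assume $u^m\rightharpoonup u$ in $\dot H^1$. Since $H^2_{3/2}\subset L^{3/2}\cap L^\infty$, the products $(\varphi_j^m)^*u^m$ with $j<N$ converge in $L^{6/5}$. Passing to the limit in $\F(\hat\Phi^m)u^m=\epsilon_N^mu^m$ gives $\F(\Theta)u=0$, so $u=0$. The exchange terms in $\langle u^m,\F(\hat\Phi^m)u^m\rangle$ therefore tend to $0$. By \eqref{dipole}, $V+R^\Theta$ differs from $1_{\{r>1\}}d\cdot x/r^3$, where $d=d(\Theta)$, by a function in $L^{3/2}$. Hence
\[
0>\langle u^m,\F(\hat\Phi^m)u^m\rangle=1+\int_{r>1}\frac{d\cdot x}{r^3}|u^m|^2+o(1).
\]
Choose $t\in(0,1)$ with $\mu(d/t)\geq-1/4$. This bound on each sphere and the radial Hardy inequality show that the integral is at least $-t\|\nabla u^m\|^2=-t$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Lew}]
The first assertion follows from Theorems \ref{C} and \ref{Dthm} and the quoted properties of $c_k$. Now let $\mu(d(\Theta))<-1/4$. Since the constant in Hardy's inequality is sharp, $-\Delta+d(\Theta)\cdot x/r^3$ has negative expectation in some real $\chi\in C_0^\infty(\R^3\setminus\{0\})$. By Lemmas \ref{mini}(a) and \ref{exp}, the expansion \eqref{dipole} applies to $\Theta$. So $-\Delta+V+R^\Theta$, and hence $\F(\Theta)$, is negative on the span of infinitely many disjointly supported dilates of $\chi$.

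Choose a $k$-dimensional subspace of this span orthogonal to $\Theta$. On its unit sphere, the map from $\psi$ to the Slater determinant of $(\Theta,\psi)$ is odd and continuous. By \eqref{Koop} the maximal energy on its image is less than $J(N-1)$. Thus every $c_k$ is a critical value less than $J(N-1)$, and $c_k\to J(N-1)$.
\end{proof}

\end{document}
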